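\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\stmt}[2]{\par\medskip\noindent{\sc #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\epf}{\hfill$\dashv$\par\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Coherence and Undecidability for\\ Monoidal Monads and Comonads with Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study coherence for monoidal monads and comonads in categories whose objects have duals. Without symmetry, monoidal monads are coherent with respect to framed spatial graphs, and their canonical arrows from the unit to itself are exactly the oriented links with odd framings. With one more equation, the graphs may be replaced by handlebody tangles. With symmetry, monoidal monads and Hopf comonads are coherent with respect to graphs with winding numbers, and equality of canonical arrows is decidable in polynomial time. Equality is undecidable for symmetric monoidal comonads that are pointed, and for the exponential comonads of linear logic. So no effective coherence theorem exists for these.
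\end{abstract}

\section{Introduction}

A monad or comonad in a monoidal category is monoidal when its functor comes with a natural transformation $\psi_{X,Y}\colon TX\ot TY\to T(X\ot Y)$ and an arrow $\psi_0\colon I\to TI$ compatible with the rest of the structure (see \cite{Ko72}). Do\v sen and Petri\'c showed in \cite{DP10} that equality of the canonical arrows of such a structure is decided by finite relations. They pointed out that no coherence theorem accompanies the graphical calculi of \cite{W08} and \cite{BV08}. These calculi concern Hopf monads in categories with duals, which is also where monoidal monads and comonads occur in representation theory, in quantum topology and in many models of linear logic.

Our aim is to find out what becomes of coherence when duals are added. As in \cite{DP10}, a coherence theorem asserts that a functor $G$ from a freely generated category to a category of graphs is faithful. With duals the value of an arrow can be fed back into its argument. This has three quite different effects.

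The first part of the paper (Sections 2--4) treats monoidal monads without symmetry. Although no braiding is assumed, the graphs turn out to be knotted. We prove coherence with respect to framed graphs in space, and identify the canonical arrows from $I$ to $I$ with links. Deciding whether a diagram commutes is therefore at least as hard as deciding whether two links are isotopic, and the same holds for the Hopf monads of \cite{BV07}. With one further equation we obtain coherence with respect to handlebody tangles.

The second part (Section 5) treats an arbitrary monoidal adjunction between compact closed categories. The knots disappear, but the strands of the graphs acquire winding numbers. We obtain coherence, and a polynomial-time decision procedure, for symmetric monoidal monads and symmetric Hopf comonads at once.

The third part (Sections 6--7) shows where coherence ends. The unit of a monoidal monad makes it a strong monad. If a symmetric monoidal comonad has such a unit, then, in the presence of duals, equality of its canonical arrows is undecidable. The equations that hold in its basic finite-dimensional models are not even recursively enumerable. Equality is also undecidable for exponential comonads, which are the linear counterpart of the cartesian comonads of \cite{DP10}.

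We use several known ideas. The link between monoidal adjunctions and commutative algebras in the centre is in \cite{BN11}, \cite{BLV11} and \cite{FLP24}, and Lemma~1 is a form of it. The model for our first part is coherence with respect to tangles (see \cite{FY89} and \cite{Sh94}). Ishii and Masuoka \cite{IM13} present the category of all handlebody tangles by a commutative algebra that is \emph{self-dual}; the algebra of a monoidal monad need not be so. A reduction from the unknotting problem to a categorical word problem is in \cite{DV21}. Coherence for a single monoidal functor, without duals, is studied in \cite{Le72} and \cite{MP22}. Hopf algebras and bialgebras with traces or integrals have been related to 3-manifolds in \cite{Ku91}, to symbolic dynamics in \cite{Je21}, and to group presentations in \cite{Bo23}. The last of these is closest to Section~6, but it relies on an antipode and integrals, which we do not assume. The result closest to Section~7 is Statman's theorem \cite{St02} that the word problem of the $\lambda Y$-calculus is undecidable.

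Three questions remain open. We give no algorithm for comparing arbitrary graphs of Section~3. For Hopf comonads without symmetry we prove only the lower bound. And we do not settle the word problem for symmetric monoidal comonads with duals that have none of the extra structure above.

We write monoidal categories as if they were strict, and call the generating objects of a free category \emph{letters}. Monoidal functors are lax unless they are called strong. We often use the following fact: two strong monoidal functors out of one of our free categories are isomorphic if they agree on letters and preserve its structure up to isomorphism. The isomorphism is defined by induction on objects, using the uniqueness of duals, and its naturality is checked by induction on arrow terms.

\section{Monoidal monads in autonomous categories}

A monoidal category is \emph{autonomous} when every object has duals on both sides. We write $X^*$ for the dual that comes with $\ev_X\colon X^*\ot X\to I$ and $\coev_X\colon I\to X\ot X^*$.

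We use the first definition of monoidal monad in \cite{DP10} (Section~3). This is a monad $\langle T,\eta,\mu\rangle$ with natural transformations
\[
\psi^L_{X,Y}\colon TX\ot Y\to T(X\ot Y),\qquad \psi^R_{X,Y}\colon X\ot TY\to T(X\ot Y)
\]
that satisfy
\begin{gather}
\psi^L_{X,I}=1,\qquad \psi^L_{X\ot Y,Z}\circ(\psi^L_{X,Y}\ot1)=\psi^L_{X,Y\ot Z},\label{e1}\\
\psi^L\circ(\eta\ot1)=\eta,\qquad \psi^L\circ(\mu\ot1)=\mu\circ T\psi^L\circ\psi^L,\label{e2}
\end{gather}
the mirror images of these equations for $\psi^R$, and
\begin{gather}
\psi^L_{X\ot Y,Z}\circ(\psi^R_{X,Y}\ot1)=\psi^R_{X,Y\ot Z}\circ(1\ot\psi^L_{Y,Z}),\label{e3}\\
\mu\circ T\psi^L_{X,Y}\circ\psi^R_{TX,Y}=\mu\circ T\psi^R_{X,Y}\circ\psi^L_{X,TY}.\label{e4}
\end{gather}
In an autonomous category $\psi^L$ is invertible. If $\ev\colon Y\ot Y'\to I$ and $\coev\colon I\to Y'\ot Y$ exhibit a dual of $Y$, then by naturality and (\ref{e1}) the inverse of $\psi^L_{X,Y}$ is
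\begin{equation}\label{e5}
(T(1\ot\ev)\ot1)\circ(\psi^L_{X\ot Y,Y'}\ot1)\circ(1\ot\coev).
\end{equation}
Likewise $\psi^R$ is invertible.

An object of the \emph{centre} of a monoidal category is an object $C$ with a \emph{half-braiding}. This is a natural isomorphism $\sigma_X\colon C\ot X\to X\ot C$ such that $\sigma_{X\ot Y}=(1\ot\sigma_Y)\circ(\sigma_X\ot1)$. The arrows of the centre are those that commute with half-braidings. The centre is braided, and it is autonomous if the given category is.

\stmt{Lemma 1}{The monoidal monads in an autonomous category are, up to isomorphism, the monads $C\ot-$ for $C$ a commutative algebra in the centre. The algebra is $TI$, and its structure is given by canonical arrows.}

\pf Let $C=TI$, $\lambda_X=\psi^L_{I,X}$, $\rho_X=\psi^R_{X,I}$ and $\sigma_X=\rho_X^{-1}\circ\lambda_X$. By (\ref{e1}), its mirror image and (\ref{e3}),
\begin{align*}
\rho_{X\ot Y}\circ(1\ot\sigma_Y)\circ(\sigma_X\ot1)
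&=\psi^R_{X,Y}\circ(1\ot\lambda_Y)\circ(\sigma_X\ot1)\\
&=\psi^L_{X,Y}\circ(\lambda_X\ot1)=\lambda_{X\ot Y}.
\end{align*}
So $\sigma$ is a half-braiding. Identify $T$ with $C\ot-$ by means of $\lambda$. Then $\psi^L$ is the identity and $\psi^R_{X,Y}=\sigma_X^{-1}\ot1$.

The equations (\ref{e2}) say that $\eta_X=u\ot1$ and $\mu_X=m\ot1$, where $u=\eta_I$ and $m=\mu_I$. The monad equations say that $\langle C,m,u\rangle$ is an algebra. The mirror images of (\ref{e2}) say that $u$ and $m$ are arrows of the centre. Since $\sigma_{C\ot X}^{-1}=(\sigma_C^{-1}\ot1)\circ(1\ot\sigma_X^{-1})$, equation (\ref{e4}) says that $m\circ\sigma_C^{-1}=m$. Conversely, for a commutative algebra in the centre the same formulae define a monoidal monad. \epf

\section{Coherence for monoidal monads with duals}

Let $\cT$ be the autonomous category with a monoidal monad freely generated by a set of letters. Let $\cK$ be the autonomous category freely generated by the same letters. The arrows of $\cK$ are planar matchings, and its only arrow from $I$ to $I$ is the identity (see \cite{Se11}, Section~4).

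We use ribbon graphs in $\mathbb{R}^2\times[0,1]$, in the sense of \cite{Tu94} (Section I.2), read from bottom to top. They are made of directed bands and annuli, and of rectangles called coupons. We admit only graphs in which every coupon has some number $k\geq0$ of bands entering its base, and exactly one band leaving its top.

The objects of the category $\cR$ are finite sequences of signs, where $+$ marks a band directed upwards. Its arrows are such graphs, up to isotopy and the following local moves:
\begin{itemize}
\item[(M1)] erase a coupon with $k=1$;
\item[(M2)] merge two distinct coupons when the band leaving one runs straight into the other;
\item[(M3)] erase a crossing of two neighbouring bands just below a coupon.
\end{itemize}
Then $\cR$ is a ribbon category, in which $+$ is a commutative algebra. Hence $(+,I)$ is a commutative algebra in the centre of $\cR\times\cK$. By Lemma~1 there is a functor $G\colon\cT\to\cR\times\cK$ that sends a letter $p$ to $(I,p)$ and $T$ to $(+,I)\ot-$. It sends $\ev$ and $\coev$ to flat caps and cups.

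The category $\cT$ has no twist, so the theory of ribbon graphs does not apply to it directly. Only the square of a twist is available. In an autonomous category with a braiding $c$, write $c^2$ for $c_{Y,X}\circ c_{X,Y}$, and define the automorphism $t_X$ of $X$ by
\[
\ev_X\circ c^2\circ(1\ot t_X)=\ev_X .
\]
It is well known that $t$ is natural, and that
\[
t_I=1,\qquad t_{X^*}=(t_X)^*,\qquad t_{X\ot Y}=c^2\circ c^2\circ(t_X\ot t_Y).
\]
It follows that $t_A$ is an algebra automorphism for every commutative algebra $A$.

\stmt{Lemma 2}{Let $A$ be a commutative algebra in an autonomous braided category $\cD$, and let $\theta$ be an algebra automorphism of $A$ with $\theta\circ\theta=t_A$. Then there is a braided strong monoidal functor $\cR\to\cD$ that sends the algebra $+$ to $A$ and the twist of $+$ to $\theta$.}

\pf We use the standard ribbon extension of $\cD$ (cf.\ \cite{KT95}). Its objects are pairs $(X,\vartheta)$, where $\vartheta\colon X\to X$ has square $t_X$. Its arrows are the arrows of $\cD$ that commute with the second components. Put
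\[
(X,\vartheta)\ot(Y,\vartheta')=(X\ot Y,\;c^2\circ(\vartheta\ot\vartheta')),\qquad (X,\vartheta)^*=(X^*,\vartheta^*).
\]
With the braiding and duality of $\cD$, and with twist $\vartheta$, this is a ribbon category.

We have $\theta\circ m=m\circ(\theta\ot\theta)=m\circ c^2\circ(\theta\ot\theta)$ and $\theta\circ u=u$. So $(A,\theta)$ is a commutative algebra in this category. Colour every band by it, and every coupon by its $k$-fold multiplication. By Theorem I.2.5 of \cite{Tu94}, coloured ribbon graphs up to isotopy have values in a ribbon category, and these preserve composition, tensor, braiding and twist. The moves (M1)--(M3) do not change the values. Finally, forget the second components. \epf

The algebra $TI$ need not have such a square root. We obtain one by doubling it.

\stmt{$\cT$-Coherence}{The functor $G$ from $\cT$ to $\cR\times\cK$ is faithful.}

\pf Let $\cT^\oplus$ be obtained from $\cT$ by passing to the free abelian groups on its hom-sets and then adjoining finite direct sums. This category is autonomous, and $C=TI$ is a commutative algebra in its centre. Let $A=C\oplus C$, with componentwise multiplication, and let
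\[
\theta=\begin{pmatrix}0&t_C\\1&0\end{pmatrix}.
\]
Then $\theta$ is an algebra automorphism whose square is $t_C\oplus t_C=t_A$. Lemma~2 gives a functor $F_0$ from $\cR$ to the centre of $\cT^\oplus$. Let $F_1\colon\cK\to\cT^\oplus$ be the canonical functor, and define
\[
F(a,w)=F_0a\ot F_1w .
\]
The half-braidings of the objects $F_0a$ make $F$ a strong monoidal functor. It carries the algebra $(+,I)$, with its half-braiding, to $A$. Hence $FG$ is isomorphic to the functor $J\colon\cT\to\cT^\oplus$ that fixes the letters and sends $T$ to $A\ot-$. It suffices to show that $J$ is faithful.

By Lemma~1, every object of $\cT$ is canonically isomorphic to a tensor product of iterated duals of $C$ and of letters. Up to these isomorphisms, an arrow $f$ is given by a string diagram made of $m$, $u$, $\sigma^{\pm1}$, caps and cups. The arrow $Jf$ is given by the same diagram with $A$ in place of $C$.

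Expand each wire labelled by $A$, or by one of its duals, into its two summands. Crossings, caps and cups keep a wire in its summand. The unit of $A$ is $u$ in each summand. The multiplication of $A$ is $m$ on each summand and vanishes on mixed pairs. So the nonzero terms correspond to the choices of one summand for each connected component of these wires.

Consider the matrix entry of $Jf$ in which all the ends lie in the first summand. This entry is $2^nf$, where $n$ is the number of components that have no ends. If $Jf=Jg$, then $2^nf=2^{n'}g$ in the free abelian group on a hom-set of $\cT$. Hence $f=g$. \epf

\stmt{Link Corollary}{The arrows of $\cT$ from $I$ to $I$ are in bijection with the isotopy classes of framed oriented links in which every component has odd framing.}

\pf In a graph without ends, every component is a directed cycle with trees attached, and the moves remove the trees. The framed link formed by the cycles of a graph is invariant under the moves. So the arrows of $\cR$ from $I$ to $I$ are the framed oriented links, and it remains to find the image of $G$.

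In a string diagram for $\cT$, each half-turn of a wire passes to the next or the previous iterated dual, according to the direction of turning. A cycle must therefore have rotation number $0$. By Whitney's formula it has an odd number of self-crossings, so its framing is odd.

Conversely, draw a link with odd framings in the blackboard framing. Its rotation numbers are even. Adding two curls of opposite signs that turn in the same direction changes a rotation number by $\pm2$ and keeps the framing. So we may make all the rotation numbers $0$. The diagram can then be labelled by iterated duals of $C$. It denotes an arrow of the centre of $\cT$, which $G$ sends to the given link. \epf

For an oriented link $\ell$, let $f_\ell$ be the arrow obtained by giving each component the framing $1$. Then $f_\ell=f_{\ell'}$ exactly when $\ell$ and $\ell'$ are isotopic.

This carries over to comonads. A monoidal comonad $L$ in an autonomous category is \emph{Hopf} when its category of coalgebras is autonomous. This is equivalent to the existence of antipodes, so it is an equational notion. The comonad of an adjunction between autonomous categories with a strong monoidal left adjoint is Hopf. (For both facts, in dual form, see \cite{BV07} and \cite{BLV11}.)

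For a Hopf comonad, let $U$ be the forgetful functor from coalgebras. The induced monad on coalgebras is monoidal, so $Uf_\ell$ is a canonical arrow of $L$, and it depends only on the isotopy class of $\ell$. For the Hopf comonad in the Kleisli category of $\cT$, this arrow is $\eta_I\circ f_\ell$, whose graph determines $\ell$. So isotopy of links reduces to equality of canonical arrows for Hopf comonads too, and dually for Hopf monads.

\section{Coherence for untwisted monoidal monads}

A monoidal monad in an autonomous category is \emph{untwisted} when it satisfies the equation $t_{TI}=1$, where $t$ is computed in the centre. This holds, for example, if $TI$ is a Frobenius algebra in the centre, since $\ev$ then factors through $m$. Let $\cT^u$ be the quotient of $\cT$ by this equation. For $\cT^u$ we can dispense with both the framings and the moves.

Thicken a graph of $\cR$ to a regular neighbourhood. Its ends become discs, which we call \emph{entries} or \emph{exits} according to the direction of the band. Since exactly one band leaves each coupon, each component becomes either a ball with exactly one exit, or a solid torus with no exit and with an oriented core.

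Call such a submanifold of $\mathbb{R}^2\times[0,1]$ a \emph{handlebody tangle}. Let $\cH$ be the category of these, up to ambient isotopy fixing the two boundary planes. Thickening is a full functor from $\cR$ to $\cH$.

\stmt{Lemma 3}{Two graphs have isotopic thickenings iff they become equal in $\cR$ after full twists are inserted in their bands.}

\pf Moves and twists do not change the thickening. For the converse, use the moves to give every component a single coupon. In a component with a cycle, arrange that the outgoing band returns to the last place in the base.

Let $N_k$ be a solid cylinder whose top is an exit and whose bottom contains $k$ entries. It contains a model graph, consisting of one coupon joined to these discs. Let $N'_k$ be obtained from $N_{k+1}$ by joining its exit to its last entry with a tube, along which the two bands are joined. Each component of our graphs is the image of a model graph under an embedding of some $N_k$ or $N'_k$.

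After an isotopy the two thickenings coincide. The two embeddings for a component then differ by a homeomorphism $\varphi$ of the model. It fixes the exit, permutes the entries by the standard identifications, and preserves the orientations of the model and of its core.

Call $\varphi$ \emph{harmless} if the image of the model graph under $\varphi$ can be turned back into the model graph, inside the model, by isotopies, moves and twists. The harmless homeomorphisms form a group, and we show that every $\varphi$ belongs to it. Up to isotopy, $\varphi$ is determined by its restriction to the boundary.

For $N_k$ this restriction is a framed braid on the entries. So $\varphi$ inserts a framed braid below the coupon, and (M3) and twists remove it.

For $N'_k$ the restriction preserves the oriented meridian. Full twists of the tube are harmless. After composing with them, we may suppose that the restriction is isotopic to the identity once the entries are forgotten. By the Birman exact sequence (see \cite{FM12}, Sections 4.2 and 9.1), it is then a framed braid of $k$ discs in the torus. These braids are generated by those supported in the bottom of the cylinder, together with one motion of the $k$-th entry once along the tube. The former are harmless, as for $N_{k+1}$.

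For the latter, split the coupon by (M2), so that a binary coupon multiplies the $k$-th band with the returning band. Slide this coupon backwards through the tube, dragging the $k$-th band with it, and merge it again with the other coupon. The result is the image of the model graph under such a motion, up to a framed braid below the coupon. So this motion is harmless too. \epf

Twists are trivial in $\cH$, so $G$ followed by thickening factors through $\cT^u$. We call the resulting functor $G$ as well.

\stmt{$\cT^u$-Coherence}{The functor $G$ from $\cT^u$ to $\cH\times\cK$ is faithful.}

\pf Apply Lemma~2 to the centre of $\cT^u$, with $A=TI$ and $\theta=1$. By Lemma~3 the resulting functor factors through $\cH$. Define $F\colon\cH\times\cK\to\cT^u$ as in the proof of $\cT$-Coherence. Then $FG$ is isomorphic to the identity. \epf

\section{Coherence for symmetric monads and Hopf comonads with duals}

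An autonomous symmetric monoidal category is called \emph{compact closed}. A \emph{compact adjunction} is a symmetric strong monoidal functor $U\colon\cB\to\cA$ between compact closed categories, together with a right adjoint $P$. Then $P$ is a symmetric monoidal functor, and the unit $\eta$ and counit $\varepsilon$ are monoidal.

The monad $PU$ is symmetric monoidal, and the comonad $UP$ is a symmetric Hopf comonad. Every symmetric monoidal monad in a compact closed category arises in this way, from its Kleisli category. So does every symmetric Hopf comonad, from its coalgebras. An equation therefore holds for all such monads, or for all such comonads, iff it holds in the free compact adjunction. From now on $U\colon\cB\to\cA$ is the compact adjunction freely generated by two sets of letters, one for each category.

We first remove all nesting of $U$ and $P$. Let $\cJ$ be the compact closed category freely generated by the letters of $\cA$. By \cite{KL80}, its objects may be taken to be words in letters $p$ and their duals $p^*$. Its arrows are matchings of occurrences of letters, together with multisets of circles labelled by letters.

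Let $\cB_0$ be the compact closed category generated by the letters of $\cB$, by an object $Pw$ for each object $w$ of $\cJ$, and by a \emph{box}
\[
[h]\colon Pv_1\ot\dots\ot Pv_k\to Pw
\]
for each list $v_1,\dots,v_k$, with $k\geq0$, and each arrow $h\colon v_1\ot\dots\ot v_k\to w$ of $\cJ$. The boxes are subject to the equations
\begin{itemize}
\item[(B1)] $[1_w]=1_{Pw}$, for $k=1$;
\item[(B2)] $[h']\circ(1\ot[h]\ot1)=[h'\circ(1\ot h\ot1)]$;
\item[(B3)] $[h]\circ\pi=[h\circ\pi]$, for $\pi$ a permutation of the $k$ arguments.
\end{itemize}
These say that $P$ is a symmetric monoidal functor from $\cJ$ to $\cB_0$.

Let $\cA_0$ have as objects the pairs $(w,M)$ of an object of $\cJ$ and an object of $\cB_0$, and let
\[
\cA_0((w,M),(w',M'))=\cB_0(M,\;P(w^*\ot w')\ot M').
\]
The composite of $g$ and $g'$ is $([h]\ot1)\circ(1\ot g')\circ g$, where $h$ is the internal composition $w^*\ot w'\ot w'^*\ot w''\to w^*\ot w''$ of $\cJ$. Identities and tensor products are defined likewise, from the internal ones of $\cJ$. By (B1)--(B3), $\cA_0$ is a symmetric monoidal category. It is compact closed, since it receives from $\cJ\times\cB_0$ a strict monoidal functor that is the identity on objects.

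The functor $UM=(I,M)$ has the right adjoint $P(w,M)=Pw\ot M$, by the definition of the hom-sets. So we have a compact adjunction. Let $V$ be the pair of functors $\cB\to\cB_0$ and $\cA\to\cA_0$ given by freeness, where a letter $p$ of $\cA$ goes to $(p,I)$.

\stmt{Lemma 4}{Both functors $V$ are faithful.}

\pf Define $F\colon\cB_0\to\cB$ by sending $[h]$ to $Ph$ composed with the $k$-fold $\psi$ of $P$. Define $F\colon\cA_0\to\cA$ on objects by $F(w,M)=w\ot UFM$, and send an arrow $g$ to
\[
w\ot UFM\longrightarrow w\ot UP(w^*\ot w')\ot UFM'\longrightarrow w'\ot UFM'.
\]
Here the first arrow is $1\ot UFg$, and the second applies $\varepsilon$ and then cancels $w$ against $w^*$. Since $\varepsilon$ is natural and monoidal, $F$ is a symmetric strong monoidal functor, and it commutes with $U$.

The induced comparison from $FP$ to $PF$ is
\[
\psi\circ(1\ot\eta)\colon Pw\ot FM\to P(w\ot UFM).
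\]
It is invertible because $FM$ has a dual; the inverse is built as in (\ref{e5}). So $F$ preserves the adjunction up to isomorphism. As $FV$ fixes the letters, it is isomorphic to the identity. \epf

Arrows of $\cA_0$ are arrows of $\cB_0$, so it remains to describe the latter. By coherence for compact closed categories (see \cite{KL80} and \cite{Se11}), they are directed networks of boxes, up to isomorphism and (B1)--(B3). Put an identity box on every wire of a type $Pw$ that meets no box. Since a box has exactly one outgoing wire, each connected component with boxes has either one exit and no cycle, or no exit and one cycle.

Regard a wire of type $Pw$ as a cable, with one strand for each letter of $w$. The strand is directed along the wire for $p$, and against it for $p^*$. The boxes join these strands into directed \emph{threads}, and a circle inside a box counts as a closed thread.

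In a component with a cycle, choose a wire on the cycle. The \emph{winding number} of a thread is the number of its passages along this wire minus the number of its passages against it. The \emph{shift} at an entry adds $1$ to the winding number of each thread that begins there, and subtracts $1$ from that of each thread that ends there.

The \emph{graph} of a network consists of the following data:
\begin{itemize}
\item[(i)] the matching and the labelled circles formed by the letters of $\cB$;
\item[(ii)] the components with boxes, together with their entries and exits;
\item[(iii)] in each component, the matching and the labelled circles formed by its threads;
\item[(iv)] in each component with a cycle, the winding numbers of its threads, up to shifts and their inverses.
\end{itemize}
For example, the trace of the identity of $P(p\ot p)$ has two closed threads with winding number $1$. The trace of $Pc_{p,p}$ has one closed thread, with winding number $2$.

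Moving the chosen wire across a box changes the winding numbers by the shifts at the entries that feed this box from outside the cycle. So (iv) does not depend on the choice. The graph is also invariant under (B1)--(B3). For (B2), note that the two boxes are distinct, so the chosen wire can be taken different from the contracted one. For an arrow $f$ of $\cA$ or $\cB$, let $Gf$ be the graph of $Vf$.

\stmt{$\cA\cB$-Coherence}{Two arrows $f$ and $g$ of $\cA$, or of $\cB$, with the same source and target are equal iff $Gf=Gg$. This can be decided in polynomial time.}

\pf By Lemma~4 it suffices to show that a network is determined in $\cB_0$ by its graph. By (B2) we may suppose that each component has a single box. If there is no cycle, the box is determined by (iii), up to (B3).

Otherwise the component is the trace $\lambda(h)$ of $[h]$ over $Ps$, for some $h\colon v\ot s\to s$, where $v=v_1\ot\dots\ot v_k$ corresponds to the entries. For $g\colon s\to s'$ and $h'\colon v\ot s'\to s$ we have
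\begin{equation}\label{e6}
\lambda(h'\circ(1\ot g))=\lambda(g\circ h').
\end{equation}
Indeed, both sides come from the cycle made of $[g]$ and $[h']$, by contracting one or the other of its wires. The two sides have the same threads and the same winding numbers.

Suppose that a thread passes the wire $Ps$ twice in succession in opposite directions. Then $h$ matches two letters of the $s$ in its source with each other, or two letters of its target. In the first case $h=h'\circ(1\ot g)$, and in the second $h=g\circ h'$, where $g$ is a cap or a cup. In both cases (\ref{e6}) replaces $s$ by a shorter word.

So we may suppose that a thread with winding number $n$ passes exactly $|n|$ times, always in the same direction. Index the letters of $s$ by a thread and the place of the passage along that thread. We see that the threads and their winding numbers determine $h$ up to conjugation by a permutation of $s$. By (\ref{e6}) again, they determine $\lambda(h)$.

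It remains to realize the shifts. By (B3) it suffices to treat the last entry. Form a cycle of two boxes. One is the identity of $v_k\ot s$, with the two arguments $Pv_k$ and $Ps$. The other is $h$, with $P(v_k\ot s)$ as a single argument. Contracting the wire $P(v_k\ot s)$ gives $\lambda(h)$. Contracting the wire $Ps$ gives a trace over $P(v_k\ot s)$, whose winding numbers are those of $h$ shifted at the last entry. So a shift does not change the arrow, and hence neither does its inverse.

The network $Vf$ is computed by recursion on the arrow term $f$, and each step adds polynomially many boxes and strands. Components with ends are identified by their ends. To compare winding numbers, regard the entries as vertices and the open threads as edges, and use shifts to make the winding numbers $0$ on a spanning forest. Closed threads, and components without ends, are compared as multisets. \epf

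For the monad $PU$, and letters of $\cB$, only the empty word $w$ occurs, and there are no threads. The graph is then a Kelly--Laplaza graph of the letters, a partition of the occurrences of the monad, and the number of closed components.

\section{Undecidability for pointed comonads}

A symmetric monoidal comonad $\langle L,\varepsilon,\delta\rangle$ is \emph{pointed} when it comes with a natural transformation $\eta_X\colon X\to LX$ such that
\[
\varepsilon\circ\eta=1,\qquad \delta\circ\eta=L\eta\circ\eta,\qquad \psi\circ(\eta\ot\eta)=\eta,\qquad \eta_I=\psi_0 .
\]
This is dual to the notion of augmented bimonad of \cite{BLV11}. As for monads, put $\psi^L=\psi\circ(1\ot\eta)$. Then we have (\ref{e1}) and
\begin{equation}\label{e7}
\varepsilon\circ\psi^L=\varepsilon\ot1,\qquad \delta\circ\psi^L=L\psi^L\circ\psi^L\circ(\delta\ot1).
\end{equation}
So $L$ is both a strong comonad and a symmetric monoidal comonad, in the sense of \cite{DP10} (Sections 7 and 9). Let $\cP$ be the free compact closed category with a pointed comonad.

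\stmt{Lemma 5}{The pointed comonads in a compact closed category are, up to isomorphism, the comonads $H\ot-$ for $H$ a commutative bialgebra. The bialgebra is $LI$, and its structure is given by canonical arrows.}

\pf By (\ref{e5}) we may identify $L$ with $H\ot-$, where $H=LI$, by means of $\psi^L_{I,X}$. By (\ref{e7}), $\varepsilon$ and $\delta$ come from a coalgebra structure on $H$. The arrows $m=\psi_{I,I}$ and $\psi_0$ make $H$ a commutative algebra. By the associativity and symmetry of $\psi$, and the equation $\psi\circ(\eta\ot\eta)=\eta$, the arrow $\psi_{X,Y}$ becomes $(m\ot1\ot1)\circ(1\ot c\ot1)$. That $\varepsilon$ and $\delta$ are monoidal now says that the counit and comultiplication are algebra maps. For the converse, read the same formulae as definitions. \epf

It is convenient to pass to the opposite category, where $H$ is cocommutative. We need only a trace in the sense of \cite{JSV96}, which every compact closed category has. So let $H$ be a cocommutative bialgebra in a traced symmetric monoidal category.

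Then $H$ is a monoid in the category of cocommutative coalgebras, where $\ot$ is a cartesian product. Hence a list $w$ of $l$ words in $n$ variables determines an arrow $\langle w\rangle\colon H^{\ot n}\to H^{\ot l}$, and composition of these arrows is substitution of words.

Consider a system of equations $x_1=w_1,\dots,x_n=w_n$, with exactly one equation for each variable. Write $x$ and $w$ for the lists of its left and right sides. Define
\[
s=\Tr\langle x,w\rangle\colon I\to H^{\ot n},\qquad [\![v]\!]=\langle x,v\rangle\circ s\colon I\to H^{\ot(n+1)},
\]
where the trace is over the last $n$ factors and $v$ is a word.

Every monoid $N$ is a cocommutative bialgebra in the category of all sets and relations. There $s$ is the set of solutions $\alpha\in N^n$ of the system, and $[\![v]\!]$ is the set of pairs $(\alpha,v(\alpha))$ for these solutions. For $N$ finite, its monoid algebra gives in vector spaces the sums of these same elements. In both cases,
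\begin{equation}\label{e8}
[\![v]\!]=[\![v']\!]\quad\text{iff}\quad v(\alpha)=v'(\alpha)\ \text{for every solution }\alpha .
\end{equation}

\stmt{Lemma 6}{If $v'$ is obtained from $v$ by replacing one occurrence of $x_i$ with $w_i$, then $[\![v]\!]=[\![v']\!]$, for every $H$.}

\pf Let $\Delta=\langle x,x\rangle$. We have $\langle x,w,w\rangle=(1\ot\Delta)\circ\langle x,w\rangle$ and $\langle x,x,w\rangle=(1\ot\langle x,w\rangle)\circ\Delta$. Sliding $\Delta$ along the traced wires turns the trace of the first arrow into the trace of the second, with its first two blocks of outputs exchanged. These two blocks are equal. Hence
\[
\langle x,w\rangle\circ s=\Tr\langle x,w,w\rangle=\Tr\langle x,x,w\rangle=\langle x,x\rangle\circ s .
\]
Let $v''(x,y)$ be $v$ with the given occurrence replaced by $y_i$, where $y$ is a list of $n$ new variables. Composing the two ends of the last equation with $\langle x,v''\rangle$ gives $[\![v']\!]=[\![v]\!]$. \epf

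A trace provides only one equation for each variable, but this is enough to simulate any finitely presented group. Present a group $\Gamma$ as a monoid, with generators $a_1,\dots,a_k$ and relations $r_1=1,\dots,r_m=1$, where $m\geq1$ and the words $r_j$ are nonempty. Take the variables $a_1,\dots,a_k,e_1,\dots,e_m$, and let $E=e_1\cdots e_m$. For a word $q=y_1\cdots y_l$ in the generators, let
\[
q^\#=E\,y_1\,E\,y_2\cdots E\,y_l\,E .
\]
For the empty word this is $E$. Our system has the equations $a_i=a_i$ and, for $r_j=y_1\cdots y_l$, the equation
\[
e_j=(e_j\cdots e_m)\,y_1\,E\,y_2\cdots E\,y_l\,(e_1\cdots e_j).
\]
Replacing $e_j$ in $E$ with this right side turns $E$ into $r_j^\#$.

\stmt{Lemma 7}{If $q=1$ in $\Gamma$, then $[\![q^\#]\!]=[\![E]\!]$ for every $H$. If this equation holds in relations for some monoid $N$ that contains $\Gamma$, then $q=1$ in $\Gamma$.}

\pf If $q=1$, then $q$ is turned into the empty word by insertions and deletions of the words $r_j$. The word $q^\#$ has an $E$ at every place where such an insertion can be made. So each step is an instance of Lemma~6.

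For the second assertion, send each $a_i$ to the element of $\Gamma$ it denotes, and each $e_j$ to $1$. This is a solution. It sends $q^\#$ to $q$ and $E$ to $1$, so (\ref{e8}) applies. \epf

\stmt{$\cP$-Undecidability}{Equality of arrow terms in $\cP$ is undecidable, even for terms without letters and with a fixed source and target. The same holds if the comonad is also required to be Hopf.}

\pf By the Novikov--Boone theorem, choose $\Gamma$ with an undecidable word problem. By Lemma~5, $[\![q^\#]\!]$ and $[\![E]\!]$, computed in the opposite category, are arrow terms of $\cP$. They can be written down effectively. By Lemma~7 they are equal if $q=1$.

Conversely, the category of sets and relations is compact closed and is isomorphic to its opposite. So $\Gamma\times-$ is a pointed comonad in it, which is Hopf since $\Gamma$ is a group. If the two terms are equal, they are equal in this model, and $q=1$ by Lemma~7. \epf

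Finite-dimensional vector spaces are complete for traced symmetric monoidal categories (see \cite{HHP08}). For pointed comonads, no effective list of additional equations can achieve this for the following standard models.

\stmt{Corollary}{Consider the pointed comonads $\mathbb{C}^Q\ot-$ in finite-dimensional complex vector spaces, where $Q$ ranges over finite groups. The set of equations between arrow terms of $\cP$ that hold for all of them is not recursively enumerable.}

\pf We claim that $[\![q^\#]\!]=[\![E]\!]$ holds for every $Q$ iff $q$ is trivial in every finite quotient of $\Gamma$. From left to right we argue as in Lemma~7.

From right to left, take a solution $\alpha$ in $Q$. Call two words $q_1$ and $q_2$ equivalent when $q_1^\#(\alpha)=q_2^\#(\alpha)$. Prefixing or appending a generator to $q_i$ only multiplies $q_i^\#$ by a fixed word, so this equivalence is a congruence. It has finite index, and it identifies each $r_j$ with the empty word. So it defines a finite quotient of $\Gamma$. Hence $q^\#(\alpha)=E(\alpha)$, and (\ref{e8}) applies.

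By a theorem of Slobodskoi (see \cite{BW15}, Theorem 2.1), there is a finitely presented group $\Gamma$ for which the set of words that survive in some finite quotient is recursively enumerable but not recursive. The complement of this set is not recursively enumerable. \epf

\section{Undecidability for exponential comonads}

A symmetric monoidal comonad is \emph{exponential} when $\ot$ is a cartesian product in its category of coalgebras. This notion is equational, and it is the usual interpretation of the modality ``of course'' of linear logic (see \cite{Me09}). Traced models of linear logic are studied in \cite{Ha09}. The third structure below is of the kind used in \cite{Ha99} to model recursion by cyclic sharing.

\stmt{Exponential Undecidability}{Equality of arrow terms is undecidable in each of the following structures, freely generated by one letter $p$:
\begin{itemize}
\item[\rm(a)] a compact closed category with an exponential comonad;
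\item[\rm(b)] a traced symmetric monoidal closed category with an exponential comonad;
\item[\rm(c)] a cartesian closed category with a symmetric monoidal monad and a trace on its Kleisli category, for the arrows of the Kleisli category.
\end{itemize}}

\pf In (a) and (b) the internal hom $[p,p]$ is a monoid under composition. The cofree coalgebra functor is monoidal, so $H=L[p,p]$ is a monoid in the category of coalgebras, where $\ot$ is a cartesian product. Hence $H$ is a cocommutative bialgebra.

In (c) the exponential $H=p^p$ is a monoid in the cartesian category. The functor into the Kleisli category is symmetric and strong monoidal, so $H$ is a cocommutative bialgebra there.

Take $\Gamma$ with an undecidable word problem. By Lemma~7, in all three cases $q=1$ implies $[\![q^\#]\!]=[\![E]\!]$.

For the converse, take the category of sets with the powerset monad. Its Kleisli category is the compact closed category of sets and relations, and the induced comonad on that category is exponential. So we have a model of (a), (b) and (c). Interpret $p$ as the set $\Gamma$. In (a) and (b), $H$ becomes the monoid of binary relations on $\Gamma$, and in (c) it becomes the monoid of functions from $\Gamma$ to itself. In each case the comultiplication is the diagonal, and the monoid contains $\Gamma$, acting by translations. So by Lemma~7 the equation implies $q=1$. \epf

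\end{document}
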